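# Action-Graph Games of Bounded Treewidth without a Degree Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daskalakis, Schoenebeck, Valiant and Valiant gave an approximation scheme for mixed Nash equilibria of action-graph games with bounded treewidth, boundedly many player types and bounded degree. They asked whether the degree bound is necessary. We show that a polynomial-time approximation scheme does not need it: for $k$ types, treewidth $t$ and arbitrary degree, a zero-error randomized algorithm finds an $\varepsilon$-well-supported equilibrium in expected time $N^{O(k^2t^4/\varepsilon^2)}$, where $N$ is the input length. We also show that a *fully* polynomial scheme does need it: inverse-polynomial accuracy is PPAD-hard even for a constant number of players on a tree of depth two.

## 1. Introduction

### The model

An *action-graph game* (AGG) [2] has $n$ players, divided into $k$ types. Type $j$ has $n_j\ge1$ players and action set $S_j$. Put $S=\bigcup_jS_j$ and $m=|S|$. A directed graph on $S$, with loops allowed, gives each action $s$ a set $\Gamma(s)$ of in-neighbours. A player who chooses $s$ receives a rational payoff $u_s(c)\in[0,1]$, where $c$ records the number of players on each action of $\Gamma(s)$.

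As in [7], the input lists the players, the actions, the graph and the payoff tables. The table of $s$ has an entry for each count vector that can occur when someone plays $s$. Let $N\ge n+m$ be the input length. Treewidth refers to the underlying simple undirected graph.

Write $U_{i,s}(x)$ for the expected payoff of player $i$ from action $s$ when the others follow the mixed profile $x$. The profile is an *$\varepsilon$-well-supported Nash equilibrium* ($\varepsilon$-WSNE) if every action played with positive probability is within $\varepsilon$ of a best response. Such a profile is also an *$\varepsilon$-Nash equilibrium*: no player gains more than $\varepsilon$ by deviating.

### Previous results

The main theorem of Daskalakis, Schoenebeck, Valiant and Valiant [7] computes an $\varepsilon$-WSNE in time $\mathrm{poly}(N,1/\varepsilon)$ when the number of types, the treewidth and the degree are all constant. They prove PPAD-hardness when either of the first two bounds is dropped, and they leave the necessity of the third open.

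Chan and Jiang [4] give a fully polynomial scheme for resource graph games, a generalization of AGGs. It requires bounded treewidth of a *moralized* graph. Moralization turns every in-neighbourhood into a clique, so the in-degree is still bounded.

Without a degree bound, sampling [1, 12] gives quasi-polynomial time for a constant number of players and constant $\varepsilon$. To my knowledge, neither a polynomial-time scheme nor a hardness result was known for bounded treewidth, boundedly many types and arbitrary degree.

### New results

**Theorem 1.** There is a zero-error randomized algorithm with the following guarantee. Given $\varepsilon\in(0,1)$ and an AGG with $k$ types and treewidth at most $t$, where $t\ge1$, it outputs an $\varepsilon$-WSNE in expected time
$$N^{O(k^2t^4/\varepsilon^2)}.$$
The degree and the numbers of players and actions are unrestricted. If $n$, $t$ and $\varepsilon$ are fixed, a deterministic version runs in polynomial time.

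**Theorem 2.** There is a constant $c$ such that computing an $N^{-c}$-Nash equilibrium is PPAD-hard for AGGs with 121 players and 41 types whose action graph is a tree of depth two, with loops.

Thus for all fixed $t\ge1$ and $k\ge41$ the problem has a polynomial-time approximation scheme. It has no fully polynomial one, deterministic or randomized, unless all of PPAD is solvable in polynomial time of the same kind.

The obstacle in Theorem 1 is that the discretized strategies on a large in-neighbourhood can be superpolynomially many in $N$. We replace a symmetric equilibrium by an asymmetric one described by few samples of unequal weights (Section 2). Putting the samples in random order then lets us search over how often each action is sampled, without recording which player owns each sample (Section 3). For Theorem 2 we use bistable actions to build counters with exponentially many states (Section 4).

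### Standard facts used

- Every AGG has an equilibrium in which players of the same type use the same strategy [13].
- The numbers $U_{i,s}(x)$ can be computed exactly in polynomial time [11].
- A tree decomposition of width $t$ can be found in time $m^{O(t)}$ [14].
- Given a tree decomposition of width $w$, a binary constraint satisfaction problem with domains of size at most $Z$ can be solved in time $Z^{O(w)}$ times a polynomial [9].

## 2. Sparse approximation of an equilibrium

### 2.1 Patterns

Set
$$\eta=\frac{\varepsilon}{16t+8},\qquad \Lambda=\left\lceil \frac{96k(t+2)}{\eta^2}\right\rceil .$$
For each type $j$ set
$$d_j=\max\{1,\max_s|\Gamma(s)\cap S_j|\},\qquad b_j=\min(n_j,d_j),\qquad Q_j=\Lambda n_j,$$
and let $\kappa_j$ be the integer with $\Lambda n_j/b_j\le 2^{\kappa_j}<2\Lambda n_j/b_j$.

Give each player her own infinite rooted binary tree, in which a node of depth $\ell$ has weight $2^{-\ell}$. A *cut* for a player of type $j$ is a finite set of nodes of depth at least $\kappa_j$ that meets every infinite branch exactly once. Its weights sum to one. Its *excess* is its size minus $2^{\kappa_j}$. This equals the number of nodes of depth at least $\kappa_j$ strictly above the cut.

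A *pattern* consists of one cut per player. It is *small* if, for every $j$, the cuts of type $j$ have total excess at most $\Lambda b_j$. Let $\mathcal T$ be the finite set of small patterns. Labelling the nodes of a pattern with actions defines a profile $y$, where $y_i(a)$ is the total weight of the nodes labelled $a$ in the cut of player $i$.

Fix a type-symmetric equilibrium $p=(p_1,\dots,p_k)$. Write
$$p_j=q_j+\alpha_jr_j,\qquad q_j(a)=\frac{\lfloor Q_jp_j(a)\rfloor}{Q_j},\qquad \alpha_j=1-\sum_aq_j(a),$$
where $r_j$ is a probability distribution. Take $r_j=p_j$ if $\alpha_j=0$. For a profile $y$, let $x(y)$ be the profile in which player $i$, of type $j$, plays $q_j+\alpha_jy_i$. Thus $x(r)=p$.

Call $y$ *good* if each $y_i$ is supported within the support of the corresponding $p_j$, and
$$|U_{i,s}(x(y))-U_{i,s}(p)|\le\varepsilon/4$$
for every player $i$ and every action $s$ available to her.

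**Proposition 3.** There is a pattern $T\in\mathcal T$ with the following property. If its nodes are labelled independently, using $r_j$ for players of type $j$, the resulting profile is good with probability at least $1/(2|\mathcal T|)$.

The rest of this section proves the proposition.

### 2.2 Tests

A *test* consists of a type $j$, a *scope* $A\subseteq S$, and a $[0,1]$-valued function $f$ of $n-1$ actions. Of these arguments, $n_j-1$ have type $j$, and $n_l$ have type $l$ for each $l\ne j$. We require that $f$ be symmetric in the arguments of each type, and that it not distinguish between actions outside $A$.

For a player $i$ of type $j$, let $F_i(y)$ be the expectation of $f$ when the other players follow $y$. The number $\mu=F_i(r)$ does not depend on $i$. The *deviation* of the test is
$$\operatorname{dev}(y)=\max_{i\text{ of type }j}|F_i(y)-\mu| .$$
It depends only on the probabilities of actions in $A$. If one player's strategy changes by $\theta$ in total variation, the deviation changes by at most $\theta$.

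**Lemma 4.** There is a finite family of tests such that:

1. each action lies in the scopes of at most $D=k(t+2)$ tests;
2. a profile $y$ with the required supports is good if every test has deviation at most $2\eta$.

*Proof.* Generate play from $x(y)$ as follows. Player $i$, of type $j$, draws a *residual action* from $y_i$. Independently, with probability $\alpha_j$, she is *active* and plays it. Otherwise she plays an action drawn from $q_j/(1-\alpha_j)$. Our tests are functions of the residual actions.

A graph of treewidth at most $t$ has a vertex ordering in which each vertex has at most $t$ earlier neighbours. Let $B(s)$ be the set of earlier in-neighbours of $s$, and put $A(s)=\Gamma(s)\setminus B(s)$. Then $|B(s)|\le t$. If $a\in A(s)$, then $s$ is $a$ or an earlier neighbour of $a$. So each action lies in at most $t+1$ of the sets $A(s)$.

Extend each payoff table by zero to all count vectors. For each type $j$ use the following tests.

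- For each $a\in S$, an *occupancy test* with scope $\{a\}$. Its function is the conditional probability that some active player, among the $n-1$, has residual action $a$.
- For each $s\in S_j$, a *payoff test* with scope $A(s)$. Its function is the conditional expected payoff from $s$ when active opponents with residual action in $B(s)$ are omitted from the counts.

The first claim follows. Each occupancy test has $\mu\le\sum_l n_l/Q_l=k/\Lambda\le\eta$. If all deviations at $y$ are at most $2\eta$, the omission in a payoff test therefore matters with probability at most $3t\eta$ under $y$. Under $r$ it matters with probability at most $t\eta$. Hence
$$|U_{i,s}(x(y))-U_{i,s}(p)|\le3t\eta+2\eta+t\eta=\varepsilon/4.\qquad\square$$

For one fixed player, concentration of $F_i$ under sampling is due to Babichenko, Barman and Peretz [1]. A union bound over the players would cost a factor $\log n$ in the sample size. The next lemma uses symmetry to avoid this.

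**Lemma 5.** Suppose that, independently, each player of each type $l$ takes $y_i$ to be the empirical distribution of $M_l$ samples from $r_l$, where $M_l\ge M\ge2$. Then every test satisfies $\mathbb E\operatorname{dev}(y)^4\le18/M^2$.

*Proof.* Let $Z_1,\dots,Z_K$ be i.i.d. and centred, with $|Z_1|\le1$ and variance $\sigma^2$. Expanding the fourth power gives
$$\mathbb E\Big(\frac1K\sum_uZ_u\Big)^4\le\frac{K\sigma^2+3K(K-1)\sigma^4}{K^4}\le\frac{3\sigma^2}{K^2}.\tag{1}$$

Fix a player $i_0$ of the test's type $j$. We first use Hoeffding's averaging argument [10]. Choose an ordered list of $M$ distinct sample indices for every other player. Evaluate $f$ on the first chosen samples, then on the second, and so on, and average the $M$ values. This is an average of $M$ i.i.d. variables with mean $\mu$ and variance at most $1/4$. Its mean over all choices of lists is $F_{i_0}(y)$. By convexity and (1),
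$$\mathbb E(F_{i_0}-\mu)^4\le\frac3{4M^2}.\tag{2}$$

Now let $i\ne i_0$ have type $j$. Let $h(a)$ be the expectation of $f$ when one type-$j$ argument, called argument 1, equals $a$, and the players other than $i,i_0$ follow $y$. By symmetry,
$$F_i-F_{i_0}=\langle h,y_{i_0}\rangle-\langle h,y_i\rangle .$$
The function $h$ is independent of $y_i$ and $y_{i_0}$. Applying (1) conditionally on $h$ gives
$$\mathbb E(F_i-F_{i_0})^4\le\frac{6\,\mathbb E\operatorname{Var}_{r_j}h}{M^2}.\tag{3}$$

Let $f=\sum_If_I$ be the Hoeffding decomposition under the product measure $r$. Here $f_I$ depends only on the arguments in $I$ and has mean zero in each of them. For $a\sim r_j$, the variable $h(a)-\langle h,r_j\rangle$ is the sum, over $I\ni1$, of the average of $f_I(a,\cdot)$ over all choices of one sample for each player in $I\setminus\{1\}$.

Distinct terms in this expansion are orthogonal, because some sample occurs in only one of them. Therefore
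$$\mathbb E\operatorname{Var}_{r_j}h\le\sum_{I\ni1}2^{1-|I|}\|f_I\|_2^2 .$$
By symmetry, the right side is unchanged if argument 1 is replaced by any of the $n_j-1$ arguments of type $j$. Summing over them gives
$$(n_j-1)\,\mathbb E\operatorname{Var}_{r_j}h\le\sum_{I\neq\emptyset}|I|\,2^{1-|I|}\|f_I\|_2^2\le\operatorname{Var}f\le\tfrac14 .$$
With (3), this yields $\sum_{i\ne i_0}\mathbb E(F_i-F_{i_0})^4\le3/(2M^2)$. Combine this with (2) and the inequality
$$\operatorname{dev}^4\le8(F_{i_0}-\mu)^4+8\sum_{i\ne i_0}(F_i-F_{i_0})^4.\qquad\square$$

### 2.3 Proof of Proposition 3

With a constant number of samples per player, each test may fail with constant probability, and there are many tests. We therefore start with very many samples and merge them, freezing the scope of any test that begins to drift. Freezing endangered constraints is an idea from Beck's algorithmic local lemma [3].

**The process.** Truncate all trees at a large depth $H>\max_j\kappa_j$. Label the leaves independently, using $r_j$ for type $j$. Give every internal node an independent fair coin, and define its label to be the label of the child chosen by the coin. On any *fixed* pattern in the truncated trees, the labels are independent with laws $r_j$.

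We maintain a current pattern, initially all the leaves, and its profile. A test *trips* when its deviation at the current profile first exceeds $\eta$, possibly at the start. From then on every action in its scope is *frozen*.

Run phases $\ell=H-1,\dots,0$. In phase $\ell$, visit in a fixed order the depth-$\ell$ nodes of all players whose type satisfies $\kappa_j\le\ell$. If both children of the visited node belong to the current pattern, proceed as follows.

- If neither child's label is frozen, reveal the node's coin and replace the two children by the node. This is a *merge*.
- Otherwise call the node *blocked* and leave the pattern unchanged.

**The final profile is usually good.** By Lemma 5, for large enough $H$ there is probability at least $3/4$ that no test trips at the start. A merge changes one strategy by at most $1/\Lambda\le\eta$ in total variation. Once a test trips, the probabilities in its scope never change again. So on this event every final deviation is at most $2\eta$, and the final profile is good by Lemma 4.

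**Blocked nodes are rare.** We claim that a visited node $\omega$ of depth $\ell$ satisfies
$$\Pr[\omega\text{ is blocked}]\le576\,D\,\eta^{-4}4^{-\ell}.\tag{4}$$

Let $\mathcal R$ consist of all leaf labels and coins in the subtree rooted at $\omega$. It determines the labels of both children of $\omega$, and hence the at most $2D$ tests that could block $\omega$. It suffices to show that, conditionally on $\mathcal R$, any fixed test trips by the end of phase $\ell$ with probability at most $288\eta^{-4}4^{-\ell}$.

Let $Y$ be the profile of the fixed pattern that uses all nodes of depth $\max(\ell,\kappa_l)$ for each player of type $l$. This pattern contains $\omega$. Obtain $Y'$ from $Y$ by replacing the label of $\omega$ with a fresh independent sample. Then $Y'$ is independent of $\mathcal R$, so Lemma 5 gives
$$\mathbb E[\operatorname{dev}(Y')^4\mid\mathcal R]\le18\cdot4^{-\ell}.\tag{5}$$

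Consider a step $u$ no later than the end of phase $\ell$, with current profile $y^u$. Let $\mathcal F_u$ be generated by $\mathcal R$, all leaf labels, and the coins revealed so far. Every decision to reveal a coin depends only on information already revealed. So, given $\mathcal F_u$, the remaining coins are independent and fair. This has two consequences for $\bar y=\mathbb E[Y\mid\mathcal F_u]$.

First, the strategies $Y_i$ are conditionally independent. Multilinearity gives $F_i(\bar y)=\mathbb E[F_i(Y)\mid\mathcal F_u]$, and hence $\operatorname{dev}(\bar y)\le\mathbb E[\operatorname{dev}(Y)\mid\mathcal F_u]$.

Second, the current pattern lies at or below the pattern of $Y$. For each node of the latter other than $\omega$, the conditional law of its label is the weighted average of the current labels at or below it. So $\bar y$ and $y^u$ differ only in the contribution of $\omega$, which has weight $2^{-\ell}$.

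Together these give
$$\operatorname{dev}(y^u)\le\mathbb E[\operatorname{dev}(Y')\mid\mathcal F_u]+2\cdot2^{-\ell}.$$
Now $2^{-\ell}\le1/\Lambda\le\eta/4$. If the test trips at step $u$, Jensen's inequality shows that the nonnegative martingale $\mathbb E[\operatorname{dev}(Y')^4\mid\mathcal F_u]$ has reached $(\eta/2)^4$. By Doob's maximal inequality and (5), the conditional probability of this is at most $288\eta^{-4}4^{-\ell}$. This proves (4).

**The final pattern is usually small.** Consider a node counted in the excess of a final cut. A deepest unmerged internal node in its subtree is blocked. Conversely, a blocked node of type $j$ and depth $\ell$ has $\ell-\kappa_j+1$ ancestors of depth at least $\kappa_j$, counting itself. By (4), the expected total excess of type $j$ is at most
$$\sum_{\ell\ge\kappa_j}n_j2^\ell(\ell-\kappa_j+1)\frac{576D}{\eta^44^\ell}
=\frac{2304\,Dn_j}{\eta^42^{\kappa_j}}
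\le\frac{2304\,Db_j}{\eta^4\Lambda}\le\frac{\Lambda b_j}{4k}.\tag{6}$$
By Markov's inequality and a union bound over types, the final pattern is small with probability at least $3/4$.

With probability at least $1/2$, therefore, the final pattern is small and its profile is good. So for some fixed $T\in\mathcal T$, with probability at least $1/(2|\mathcal T|)$, the final pattern equals $T$ and the labels on $T$ define a good profile. Dropping the first condition can only increase this probability. Without that condition the labels on $T$ are independent with laws $r_j$. $\square$

## 3. The algorithm

### 3.1 Ordering the actions

**Lemma 6.** One can number the actions $1,\dots,m$ so that the action graph, together with all edges $\{a,a+1\}$, has a tree decomposition of width at most $t+6$. Both can be computed in time $m^{O(t)}$.

*Proof.* Take a rooted tree decomposition of width at most $t$. By duplicating bags, assume that its tree has maximum degree three. Assign each action to a bag containing it. Number the actions in the preorder of their bags, breaking ties arbitrarily.

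Add each action $a<m$ to all bags on the path from its bag to the bag of $a+1$. The result is a tree decomposition of the enlarged graph. The nontrivial paths are covered by disjoint portions of the depth-first tour, and each bag is incident with at most six edge traversals of that tour. So each bag gains at most six actions. $\square$

### 3.2 One round

A *guess* consists of:

- a small pattern $T$;
- for each type $j$, an integer $c_j\in\{0,\dots,Q_j\}$;
- for each type $j$, a multiple $v_j\in[0,1]$ of $\varepsilon/4$.

For each guess, form two lists for every type $j$. The *common list* has $c_j$ entries. The *private list* contains all nodes of $T$ that belong to players of type $j$, in uniformly random order.

A *monotone labelling* labels both lists of each type $j$ with actions of $S_j$, nondecreasingly in the numbering of Lemma 6. It defines a profile: for a player $i$ of type $j$,
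$$x_i(a)=\frac{\#\{\text{common entries of type $j$ labelled }a\}}{Q_j}+\Big(1-\frac{c_j}{Q_j}\Big)y_i(a),$$
where $y$ is the profile given by the labels on $T$.

We search for a monotone labelling that satisfies the following condition for every action $s$.

> $(C_s)$ For every type $j$ with $s\in S_j$ and every player $i$ of that type, $U_{i,s}(x)\le v_j+\varepsilon/2$. If $x_i(s)>0$, then also $U_{i,s}(x)\ge v_j-\varepsilon/2$.

Any such labelling gives an $\varepsilon$-WSNE, which we output. A *round* tries all guesses. We repeat rounds with fresh randomness until one succeeds.

**Lemma 7.** A round succeeds with probability at least $1/(2|\mathcal T|)$.

*Proof.* Take $T$ from Proposition 3, take $c_j=Q_j(1-\alpha_j)$, and take $v_j$ within $\varepsilon/4$ of the payoff of type $j$ under $p$. Label the common lists monotonically so that they represent the $q_j$. Then every good $y$ satisfies all the conditions $(C_s)$.

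An i.i.d. labelling of the type-$j$ nodes of $T$ can be generated by drawing an i.i.d. sample, sorting it, and writing it along an independent uniformly random ordering of the nodes. So, with probability at least $1/(2|\mathcal T|)$ over the orderings, some monotone labelling gives a good $y$. $\square$

### 3.3 The search

Fix a guess and the orderings. In a monotone labelling, the *interval* of an action $a$ in a list is the pair
$$(\#\{\text{labels}<a\},\ \#\{\text{labels}\le a\}).$$
The *view* at $s$ records, for both lists of each type $j$, the intervals of all actions in $\{s\}\cup(\Gamma(s)\cap S_j)$. It determines $x_i(a)$ for every player $i$ and every $a\in\{s\}\cup\Gamma(s)$. Hence it determines whether $(C_s)$ holds.

A proposed view prescribes some prefix sums of the label multiplicities. Include also the empty sum, which is zero, and the full sum, which is the length of the list. The view comes from a monotone labelling exactly when these values are consistent and nondecreasing, and each increase spans an action of the relevant $S_j$. We can check this, construct such a labelling and evaluate $(C_s)$ in polynomial time.

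Create one variable for each action $s$, whose domain is the set of realizable views satisfying $(C_s)$. Impose two kinds of binary constraints.

- For each arc $(a,s)$, the views at $a$ and $s$ agree on the intervals of $a$ that both record.
- For each $a<m$ and each list, the interval of $a$ in its own view ends where the interval of $a+1$ in its own view begins.

The solutions correspond exactly to the monotone labellings that satisfy all the conditions $(C_s)$. By Lemma 6, the constraint graph has treewidth at most $t+6$.

**Lemma 8.** Both $|\mathcal T|$ and the number of proposed views at any action are $N^{O(k\Lambda)}$.

*Proof.* Fix a type $j$. Write $d=d_j$, $b=b_j$ and $R=\max(n_j,d)/b\ge1$.

We first show that $N\ge\binom{n_j+d-2}{d-1}$. This is trivial if $d=1$. Otherwise choose $s$ with $|\Gamma(s)\cap S_j|=d$. Put one player on $s$, distribute $n_j-1$ other players of type $j$ freely over those $d$ actions, and fix everyone else. This produces that many distinct table entries. It follows that
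$$(1+R)^b\le\binom{n_j+d}{b}\le(n_j+d)\binom{n_j+d-2}{d-1}\le N^2.\tag{7}$$

*Patterns.* The cuts of type $j$ are described by a binary forest with $n_j2^{\kappa_j}\le2\Lambda bR^2$ roots and at most $E=\Lambda b$ internal nodes. Encode the forest in preorder, writing 1 for an internal node and 0 for a leaf, and pad with zeros to length $n_j2^{\kappa_j}+2E$. The string has at most $E$ ones. By (7), the number of such strings is at most
$$\big(2e(R^2+1)\big)^{\Lambda b}=N^{O(\Lambda)}.$$

*Views.* Each list of type $j$ has length $L\le3\Lambda n_j^2/b$. Its part of a view is a nondecreasing sequence of at most $4d$ numbers in $\{0,\dots,L\}$. So there are at most $\binom{L+4d}{4d}$ possibilities.

If $d\le n_j$, then $b=d$ and this is at most $(e(1+\Lambda R^2))^{4b}$. If $d>n_j$, then $L\le3\Lambda b$ and it is at most $(e(1+2R))^{3\Lambda b}$. Both bounds are $N^{O(\Lambda)}$ by (7).

Multiplying over the types and lists proves the lemma. $\square$

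**Proof of Theorem 1.** By Lemmas 7 and 8, the number of guesses and the expected number of rounds are both $N^{O(k\Lambda)}$. Each search takes time $N^{O(kt\Lambda)}$. Since $\Lambda=O(kt^3/\varepsilon^2)$, the time bound follows. The output is always an $\varepsilon$-WSNE.

If $n$, $t$ and $\varepsilon$ are fixed, the private lists have constant length. We can then try all orderings in a single deterministic round. $\square$

*Remark.* If the in-degree is also bounded, take $2^{\kappa_j}$ between $\Lambda^2n_j$ and $2\Lambda^2n_j$. The computation in (6) then bounds the expected excess of each type by $1/(4k)$, so only the pattern of excess zero is needed. There are $\mathrm{poly}(n/\varepsilon)$ views, and the same method runs in fully polynomial expected time, matching the form of the bound in [7].

## 4. Hardness on trees

Notation in this section is independent of Sections 2 and 3. We reduce from the following problem, which Chen and Deng [5] proved PPAD-complete.

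**2D-Brouwer.** A Boolean circuit colours $\{0,\dots,2^d-1\}^2$ with the colours $1,2,3$. A boundary point $(p_1,p_2)$ has colour 2 if $p_2=0$, colour 1 if $p_1=0<p_2$, and colour 3 otherwise. Find a unit square whose corners carry all three colours.

For $c\in\{1,2\}$, colour $c$ is absent from the side $p_c=2^d-1$, and colour 3 is absent from the side $p_c=0$. These are the only boundary properties we use.

### 4.1 Relay systems

Our intermediate problem is modelled on the relays of the Preisach model of hysteresis. A *relay system* has 20 *banks*. Bank $j$ has a *control* $h_j\in[-1,1]$ and a set of *relays*. Relay $v$ has a state $\xi_v\in[-1,1]$ and rational parameters $a_v\in(0,1]$ and $b_v\in[-1,1]$.

The controls and states are the *variables*. Each has a *field*.

- A relay $v$ in bank $j$ has field $\varphi_v=a_v\xi_v+h_j-b_v$.
- The control $h_j$ has field $G_j(\xi)$, a given rational polynomial of degree at most five in the states of all relays.

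An assignment is a *$\delta$-solution* if every variable with field greater than $\delta$ equals $1$, and every variable with field less than $-\delta$ equals $-1$.

The *size* $W$ is an integer that bounds the number of variables, every $1/a_v$, and the sum of the absolute coefficients of every $G_j$.

**Proposition 9.** 2D-Brouwer reduces in polynomial time to finding a $\delta$-solution of a relay system, with $W$ and $1/\delta$ polynomially bounded.

We use two arrangements of relays. In each, $h$ denotes the control of the bank.

**Ladders.** Put $\tau_i=-1+2i/L$. A *ladder* of length $L$ has relays $i=1,\dots,L$ with $a_i=1/(2L)$ and $b_i=\tau_i-1/L$. Write $c_i=(1+\xi_i)/2$. If $\delta<1/(2L)$, then in a $\delta$-solution
$$h\ge\tau_i\Rightarrow c_i=1,\qquad h\le\tau_{i-1}\Rightarrow c_i=0 .$$
In particular, $c_i<1$ implies $c_l=0$ for all $l>i$. For a $\lambda$-Lipschitz function $\psi$, it also follows that
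$$\Big|\psi(-1)+\sum_i\big(\psi(\tau_i)-\psi(\tau_{i-1})\big)c_i-\psi(h)\Big|\le\frac{2\lambda}L .\tag{8}$$

**Registers.** A *register* of length $d$ has spacing $\gamma=1/(d+1)$ and relays $i=1,\dots,d$ with $a_i=1-i\gamma$ and $b_i=0$. If $\delta<\gamma$ and $h\in\{-1,1\}$, all its states equal $h$.

### 4.2 Reading a register as a counter

Rank the words in $\{-1,0,1\}^d$ by the reflected ternary Gray code. The empty word has rank zero. For a word $w$ of length $e$, put
$$\operatorname{rk}(-1,w)=\operatorname{rk}(w),\quad \operatorname{rk}(0,w)=2\cdot3^e-1-\operatorname{rk}(w),\quad \operatorname{rk}(1,w)=2\cdot3^e+\operatorname{rk}(w).$$
Adding a common prefix preserves absolute differences of ranks. Hence, for any prefix $u$ and $\sigma=\pm1$, the words
$$(u,0,-\sigma,\dots,-\sigma)\quad\text{and}\quad(u,\sigma,-\sigma,\dots,-\sigma)\tag{9}$$
have consecutive ranks.

Following the averaging technique of [6, 8], we read a register nine times with different thresholds. For $r=1,\dots,9$, let $\psi_r$ equal 0 up to $(2r-1)\gamma/40$, equal 1 from $2r\gamma/40$ on, and be linear in between.

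*Reader $r$* receives the $2d$ numbers $\psi_r(\pm\varphi_i)$. It is *clean* if they all lie in $\{0,1\}$. It then reads the word whose $i$th letter is $\psi_r(\varphi_i)-\psi_r(-\varphi_i)$.

**Lemma 10.** Let $\delta<\gamma/40$. In a $\delta$-solution, at most one reader is not clean, and the ranks read by clean readers differ by at most one. If $h=-1$, all readers read rank $0$. If $h=1$, all read rank $3^d-1$.

*Proof.* Call $i$ *critical* if $\delta<|\varphi_i|<\gamma/2$. At a noncritical index all readers receive the same Boolean values.

Suppose that $i$ is critical, and let $\sigma$ be the sign of $\varphi_i$. Then $\xi_i=\sigma$, so $0<a_i+\sigma h<\gamma/2$. The numbers $\pm a_1,\dots,\pm a_d$ are at least $\gamma$ apart, so at most one index is critical. The nine ramps are disjoint, so at most one reader is not clean.

For $l>i$ we have $\sigma\varphi_l\le a_l+\sigma h<-\gamma/2$. Every clean reader therefore reads one of the two words in (9), with the same prefix $u$.

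Finally, if $h=\pm1$ then $h\varphi_i\ge\gamma$ for all $i$, so every letter equals $h$. $\square$

We also need polynomials for the numbers the readers receive. Put $\chi_r(u)=\psi_r(u)/u$ for $u>0$, and $\chi_r(u)=0$ otherwise. For $\sigma=\pm1$, every $\delta$-solution satisfies
$$\Big|\psi_r(\sigma\varphi_i)-\frac{1+\sigma\xi_i}2\;\sigma(a_i\xi_i+h)\;\chi_r(a_i+\sigma h)\Big|\le\frac{40\delta}\gamma .\tag{10}$$
Indeed, if $|\varphi_i|\le\delta$, the first term is zero and $|\chi_r|\le40/\gamma$. Otherwise $\xi_i$ is the sign of $\varphi_i$, and the two terms are equal.

The functions $\chi_r(a_i+\sigma h)$ and $h\chi_r(a_i+\sigma h)$ are $O(d^2)$-Lipschitz in $h$. Add a ladder of length $L$ to the register's bank, and replace these functions by their affine approximations (8). We obtain a **cubic polynomial in relay states that approximates $\psi_r(\sigma\varphi_i)$ within $O(d^2/L+d\delta)$** in every $\delta$-solution.

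### 4.3 Evaluating a circuit with two banks

Consider a NAND circuit with gates $1,\dots,g$ in topological order, counting its inputs as gates. Encode true as $1$ and false as $-1$.

Take one bank containing a register of length $g$, with states $w_1,\dots,w_g$, control $h$ and spacing $\gamma=1/(g+1)$. Take a second bank containing a ladder $c_1,\dots,c_g$, with control $h'$.

For an input gate $l$, let $\beta_l$ be a given polynomial of degree at most three in other relay states. For a NAND gate $l$ with inputs $l',l''$, put
$$\beta_l=\tfrac12(1-w_{l'}-w_{l''}-w_{l'}w_{l''}).$$
This computes NAND on $\{-1,1\}^2$, maps $[-1,1]^2$ into $[-1,1]$, and is 1-Lipschitz in each argument. Define
$$V_l=1-\beta_lw_l,\qquad X=\sum_lc_lV_l .$$
Give $h$ the field $G=\sum_lc_l(\beta_l-w_l)$, and give $h'$ the field $\gamma/4-X$. Both have degree at most five. Informally, the ladder locates the first wrong gate, and $G$ moves the register towards the correct values.

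**Lemma 11.** Put $\zeta=\gamma^2/20$ and let $\delta\le\zeta$. Suppose that, in a $\delta$-solution, each input polynomial is within $\zeta$ of $-1$ or $1$. Let $w^*\in\{-1,1\}^g$ list the gate values on those Boolean inputs. Then $|w_l-w_l^*|\le\gamma/2$ for all $l$.

*Proof.* We have $V_l\ge-\zeta$ for all $l$, $g\zeta\le\gamma/20$, and $\delta\le\gamma/40$. Moreover,
$$X\le\gamma/4+\delta.\tag{11}$$
Otherwise $h'=-1$, so all $c_l$ vanish and $X=0$, a contradiction.

Assume $w\ne w^*$. Let $i$ be the first index at which they differ, and put $\sigma=w_i^*$. For $l\le i$ we have $|\beta_l-w_l^*|\le\zeta$, and therefore
$$|\sigma(\beta_l-w_l)-V_l|\le2\zeta .\tag{12}$$

*Case 1: $1-\sigma w_i\le\gamma/2$.* Then $w_i\in(-1,1)$, so $|a_iw_i+h|\le\delta$. This gives $\sigma h\le-a_i+\gamma/2+\delta$. For $l>i$,
$$\sigma\varphi_l\le a_l+\sigma h\le-\gamma/2+\delta<-\delta .$$
Thus $w_l=-\sigma$, and so $\sigma(\beta_l-w_l)=V_l$ exactly.

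*Case 2: $1-\sigma w_i>\gamma/2$.* If $c_i=1$, then $X>\gamma/2-g\zeta$, contradicting (11). So $c_i<1$, and $c_l=0$ for all $l>i$.

In both cases (12) gives $|\sigma G-X|\le2g\zeta$. Since $w_i\ne\sigma$, we have $h\ne\sigma$, and hence $\sigma G\le\delta$. Consequently
$$X\le\delta+2g\zeta<\gamma/4-\delta .$$
This forces $h'=1$, so every $c_l$ equals 1. Case 2 is therefore impossible, and $V_l\le X+g\zeta<1$ for all $l$.

Case 1 gives the conclusion for $l\le i$, and shows that $w_l\in\{-1,1\}$ for $l>i$. Proceed by induction on $l>i$. The value $\beta_l$ is within $\gamma$ of $w_l^*$, so it has the sign of $w_l^*$. The inequality $V_l<1$ says that $w_l$ has the sign of $\beta_l$. Hence $w_l=w_l^*$. $\square$

### 4.4 Proof of Proposition 9

Use two *counter banks*, with controls $h_1,h_2$. Each contains a register of length $d$ and a ladder of length $L$.

Build a NAND circuit of polynomial size $g\ge9$ that does the following. It takes the $4d$ bits that one reader receives from the two registers. It computes the two ranks and replaces each by its minimum with $2^d-1$. It then computes the colour of the resulting grid point and reports it on three indicator gates $o_1,o_2,o_3$.

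For each $r=1,\dots,9$, add the two banks of Section 4.3 for this circuit, with register $w^r$. Its input polynomials are $2P-1$, where $P$ ranges over the cubic polynomials of Section 4.2 for reader $r$. There are now $2+18=20$ banks. Give the counter controls the fields
$$G_c=\frac12\sum_{r=1}^9\big(w^r_{o_c}-w^r_{o_3}\big),\qquad c=1,2 .$$

Choose $L$, and then $1/\delta$, to be sufficiently large polynomials in $d+g$. Then all the preceding bounds on $\delta$ hold, and the input polynomials have error at most $1/(20(g+1)^2)$. The size $W$ is polynomial in $d+g$.

Consider a $\delta$-solution. By Lemma 10, at least seven readers are clean for both counters, and their grid points lie in one unit square. Let $\nu_c$ be the number of these readers whose point has colour $c$.

By Lemma 11, each of them contributes to $G_c$ its contribution to $\nu_c-\nu_3$, up to an error of $1/20$. Each remaining reader contributes at most 1 in absolute value. Thus
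$$|G_c-(\nu_c-\nu_3)|<5/2 .$$

If $\nu_c-\nu_3\ge3$, then $G_c>\delta$ and $h_c=1$. All these points then have $p_c=2^d-1$, so $\nu_c=0$, a contradiction. If $\nu_c-\nu_3\le-3$, then $h_c=-1$. All these points then have $p_c=0$, so $\nu_3=0$, again a contradiction.

Hence $|\nu_c-\nu_3|\le2$ for $c=1,2$. If any of the three counts were zero, their sum would be at most six. Their sum is at least seven, so all three colours occur in the square. $\square$

### 4.5 From a relay system to a game on a tree

**Proposition 12.** Given a relay system of size $W$ and $\delta\in(0,1)$, one can construct in polynomial time an AGG with 121 players and 41 types, on a tree of depth two with loops. For some $\varepsilon\ge(\delta/W)^{O(1)}$, every $\varepsilon$-WSNE of this game yields a $\delta$-solution in polynomial time.

*Proof.* Put $\rho=c_0\delta/W^2$, where $c_0$ is a sufficiently small absolute constant. We first allow payoffs outside $[0,1]$ and analyse a $\rho$-WSNE.

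**Players.**

- Bank $j$ has five *workers* of one type. Their actions are the relays of that bank and an action $\mathrm{rest}_j$.
- Bank $j$ has one *controller*, with actions $\mathrm{idle}_j$ and $\mathrm{hub}$. The action $\mathrm{hub}$ is shared by all controllers.
- There is one *guard*. Its actions are $\mathrm{pass}$ and one action $\mathrm{cap}_e$ for each relay or bank $e$.

This gives 121 players and 41 types.

In a mixed profile, let $\rho z_{i,v}$ be the probability that worker $i$ plays relay $v$. Let $z_v$ be the average of $z_{i,v}$ over the five workers of the bank. Let $\rho z_j$ be the probability that controller $j$ plays $\mathrm{hub}$, and let $\pi_e$ be the probability of $\mathrm{cap}_e$. The variable indexed by $e$ will be approximately $z_e-1$.

**Payoffs.** Write $\#a$ for the number of players on action $a$. The number $B$ is chosen below.

| Action | Payoff |
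|---|---|
| relay $v$ | $a_v\big(\frac{\#v-1}{4\rho}-1\big)-b_v-B\cdot\#\mathrm{cap}_v$ |
| $\mathrm{rest}_j$ | $1-(1-\#\mathrm{idle}_j)/\rho$ |
| $\mathrm{idle}_j$ | $B\cdot\#\mathrm{cap}_j$ |
| $\mathrm{pass}$ | $0$ |
| $\mathrm{cap}_v$ | $\#v/(5\rho)-2$ |
| $\mathrm{cap}_j$ | $(1-\#\mathrm{idle}_j)/\rho-2$ |
| $\mathrm{hub}$ | $\widehat G_j$ if $\mathrm{idle}_j$ is the only unoccupied idle action; $0$ if there is no such $j$ |

To define $\widehat G_j$, expand $G_j(z-\mathbf 1)$ as a polynomial in the relay quantities $z_v$. Replace each monomial $\prod_vz_v^{e_v}$ by
$$\frac{\prod_v(\#v)_{e_v}}{\rho^{\sum_ve_v}\prod_l(5)_{e(l)}} .$$
Here $(\cdot)_e$ is the falling factorial, and $e(l)\le5$ is the sum of the exponents in bank $l$. The expectation of this expression is the average of the products $\prod z_{i,v}$, over all assignments of the monomial's factors to distinct workers of the appropriate banks.

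Let $A=O(W\rho^{-5})$ bound the absolute values of all payoffs with the $B$-terms deleted. Put $B=W(2A+2)$.

**The graph.** Take $\mathrm{hub}$ as the root. Its children are the relays, the idle actions and $\mathrm{pass}$. Relay $v$ has a loop and the child $\mathrm{cap}_v$. The action $\mathrm{idle}_j$ has the children $\mathrm{cap}_j$ and $\mathrm{rest}_j$. Direct every edge both ways. Each payoff then depends only on in-neighbours. The tables have polynomial size because the number of players is constant.

**Step 1: every $z_e$ is at most $2+2\rho$.** The action $\mathrm{cap}_e$ has expected payoff $z_e-2$. Suppose that some $z_e$ exceeds $2+2\rho$. Then the guard never passes, and it plays only actions $\mathrm{cap}_e$ with $z_e>2$. One of these has $\pi_e\ge1/W$.

If this $e$ is a relay, it pays every worker at most $-A-2$, while resting pays at least $-A$. If $e$ is a bank, idling pays its controller at least $2A+2$, while $\mathrm{hub}$ pays at most $A$. In either case $z_e=0$, a contradiction.

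It follows that every $z_{i,v}$ is at most 20. Since $\rho W$ is small, every worker rests, and every controller idles, with positive probability. Comparison with $\mathrm{pass}$ also gives
$$\pi_e>0\ \Rightarrow\ z_e\ge2-\rho .\tag{13}$$

Define the *advantage* of a relay to be its expected payoff minus that of resting. Define the advantage of $\mathrm{hub}$ to be its expected payoff minus that of idling. Every advantage is at most $\rho$. It is at least $-\rho$ if the player uses that action.

**Step 2: the workers of a bank nearly agree.** For worker $i$ of bank $j$, the advantage of $v$ is
$$a_v\Big(\frac14\sum_{i'\ne i}z_{i',v}-1\Big)+(z_j-1)-b_v-B\pi_v .\tag{14}$$
Suppose $z_{i,v}>z_{i',v}$. Then worker $i$ uses $v$, and the advantage for $i'$ exceeds that for $i$ by $a_v(z_{i,v}-z_{i',v})/4$. This difference is at most $2\rho$. Hence $|z_{i,v}-z_{i',v}|\le8W\rho$.

**Step 3: decoding.** Set the variable indexed by $e$ to $1$ if $z_e\ge2-\rho$, and to $z_e-1$ otherwise. By Steps 1 and 2, (14) equals
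$$\varphi_v-B\pi_v+O(W\rho).$$

When controller $j$ plays $\mathrm{hub}$, it receives $\widehat G_j$ if all other controllers idle, and zero otherwise. The probability that they all idle is $\lambda_j=\prod_{l\ne j}(1-\rho z_l)\in[1/2,1]$. This event is independent of the workers. The advantage of $\mathrm{hub}$ is therefore
$$\lambda_jG_j(\xi)-B\pi_j+O(W^2\rho).$$

Choose $c_0$ so that both error terms, and $\rho$ itself, are at most $\delta/8$. If the field of a variable $e$ exceeds $\delta$, the upper bound on advantages forces $\pi_e>0$. By (13), the variable equals $1$. If the field is below $-\delta$, all the corresponding advantages are below $-\rho$. Then $z_e=0$ and the variable equals $-1$. So we have a $\delta$-solution.

Finally, rescale the payoffs affinely from $[-A-B,A+B]$ to $[0,1]$, and put $\varepsilon=\rho/(2A+2B)$. $\square$

**Proof of Theorem 2.** Propositions 9 and 12 give PPAD-hardness of finding an $\varepsilon$-WSNE, where $1/\varepsilon$ is bounded by a fixed polynomial in $d+g\le N$.

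We pass to ordinary approximate equilibria in the standard way [8]. In a $\theta^2$-Nash equilibrium, each player puts mass at most $\theta$ on actions that are more than $\theta$ worse than a best response. Move this mass to a best response. Every expected payoff changes by at most $n\theta$, so the result is a $(2n+1)\theta$-WSNE. With $n=121$, take $\theta=\varepsilon/243$. $\square$

## 5. Remaining questions

Three questions are not settled here.

1. Can Theorem 1 be derandomized when the number of players is unbounded?
2. For fixed $k$ and $t$, is a running time of $f(\varepsilon)\,\mathrm{poly}(N)$ possible?
3. Does Theorem 2 hold with a single player type?
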